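# Trees as polynomials: a short proof of the Grossman–Larson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman and Larson proved that every family of rooted trees satisfying nine axioms spans a cocommutative graded connected Hopf algebra. We give a short proof in the same generality. To a tree $t$ and a finite set $Z$ we attach a product of linear forms $t(Z)$. The coproduct becomes an addition formula for $t(Z)$, and the product becomes a shift of $Z$. Associativity and the bialgebra identity then follow by regrouping a disjoint union.

## 1. Known proofs and what is new

The main theorem of Grossman and Larson [GL, Theorem 3.2] constructs a Hopf algebra from any family of trees satisfying their Axioms 1–9. It covers plain, ordered, heap-ordered and $n$-generation ordered trees, with or without labels.

**The general theorem.** The only earlier proof I know in this generality is the original one. It builds two maps between the index sets of $(st)u$ and $s(tu)$, and two more between those of $\Delta(st)$ and $\Delta(s)\Delta(t)$. It then checks by cases that the four composites are identities [GL, Lemmas 2.6 and 2.8]. Two further case analyses show that the theorem applies to plain trees [GL, Lemmas 2.7 and 2.9].

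**Particular families.** Two other approaches are known.

- Oudom and Guin [OG] treat labeled unordered trees. They extend a pre-Lie product to the symmetric algebra, prove several identities by induction, and deduce the Hopf axioms. Ebrahimi-Fard, Lundervold and Munthe-Kaas [ELM] treat ordered trees by the post-Lie analogue. Both constructions regard a forest as the product of its trees, which fails for heap-ordered forests.
- For plain trees in characteristic zero, the algebra is dual to the Connes–Kreimer algebra (Panaite [P], corrected by Hoffman [H]). Kremnizer and Szczesny [KS] realize that dual as a Hall algebra. A proof along these lines needs the second Hopf algebra and a comparison of multiplicities through automorphism groups.

**What is new.** The contribution here is the proof. We show that both substantial Hopf axioms, for every family, follow from two formulas:
$$t(Y+Z)=\sum t'(Y)\,t''(Z),\qquad (st)(Z)=s(Z+V_t)\,t(Z).$$
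Here $\Delta t=\sum t'\otimes t''$, and $V_t$ is the set of non-root nodes of $t$. Both formulas come from the distributive law, and together they replace all four lemmas of [GL] cited above. No bijection has to be constructed or inverted. There is no induction, auxiliary Hopf algebra or symmetry factor.

**Borrowed ideas.** Recording a tree by its edge monomial is classical, as in the matrix-tree theorem. Reading a coproduct as an addition formula is familiar from umbral calculus [JR]. Foissy, Novelli and Thibon [FNT] use doubly indexed variables and sums of alphabets to realize algebras of Connes–Kreimer type. Aval, Giraudo, Karaboghossian and Tanasa [AGKT] describe operadic insertion of graphs by substituting a sum of vertices for a vertex. The antipode series is Takeuchi's [T]. The proof below relies on no result from these sources.

## 2. The theorem

We first restate the definitions of [GL]. A *family* consists of finite rooted trees, possibly carrying extra structure such as labels or orders. The source also has forests, but its Axiom 7 identifies them with trees by adding or deleting a root, so we speak only of trees.

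We name the nodes for bookkeeping. Renaming nodes does not change a member of the family, and the operations commute with renaming. Every root is named $*$, and trees to be multiplied are given no other common names. For a tree $t$, let

- $V_t$ be the set of non-root nodes;
- $B_t\subseteq V_t$ be the set of children of the root.

We write $+$ for disjoint union and omit the braces around singletons.

A family is closed under two operations, whose effect on underlying trees is prescribed by Axioms 3 and 5.

- **Restriction.** For $U\subseteq B_t$, the tree $t|U$ consists of the root, the nodes in $U$, and their descendants.
- **Grafting.** For a map $d:B_s\to *+V_t$, the tree $t\lhd_d s$ has non-root nodes $V_t+V_s$. Each $v\in B_s$ gets the parent $d(v)$, and all other non-root nodes keep their parents.

In [GL] these are written $e\leftharpoonup_{\mathbf 1}(\operatorname{DelRoot}(t)|U)$ and $t\leftharpoonup_{\mathbf d}\operatorname{DelRoot}(s)$. Axiom 1, that every underlying tree occurs, is not needed. The remaining axioms are the following equalities in the family.

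**(a)** *Axioms 6 and 7.* There is a unique one-node tree $e$, and $e\lhd t=t=t\lhd e$. In each case there is only one map $d$.

**(b)** *Axioms 2 and 4.* We have $t|B_t=t$, and $(t|W)|U=t|U$ for $U\subseteq W\subseteq B_t$.

**(c)** *Axiom 8.* We have $u\lhd_h(t\lhd_d s)=(u\lhd_f t)\lhd_g s$ whenever
$$f=h\ \text{ on }B_t,\qquad g(v)=\begin{cases}d(v)&\text{if }d(v)\ne *,\\ h(v)&\text{if }d(v)=*.\end{cases}$$

**(d)** *Axiom 9.* We have $(t\lhd_d s)|U=(t|P)\lhd_c(s|Q)$ whenever
$$P=U\cap B_t,\qquad Q=\{v\in B_s: v\in U\text{ or }d(v)\in V_{t|P}\},\qquad c=d\ \text{ on }Q.$$

**Theorem (Grossman–Larson).** *Let $k$ be a commutative ring. Let $H$ be the free $k$-module on the trees of a family, graded by $\deg t=|V_t|$. Define*
$$st=\sum_{d:\,B_s\to *+V_t}t\lhd_d s,\qquad \Delta t=\sum_{U+W=B_t}t|U\otimes t|W,$$
*and put $\varepsilon(e)=1$ and $\varepsilon(t)=0$ for $t\neq e$. Then $H$ is a cocommutative graded connected Hopf algebra with unit $e$.*

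In [GL], $k$ is taken to be a field of characteristic zero.

## 3. Proof

In Steps 1 and 2 we keep the node names, so products and coproducts are formal sums of named terms. We abbreviate $\Delta t=\sum t'\otimes t''$.

### Step 1. Two formulas

Take commuting indeterminates $x_{vz}$, read as "$v$ has parent $z$", and work with integer coefficients. For a tree $t$ with parent map $p$, and a finite set $Z$ of names, put
$$t(Z)=\prod_{v\in B_t}\Big(\sum_{z\in Z}x_{vz}\Big)\prod_{v\in V_t\setminus B_t}x_{v,p(v)}.$$
Extend this additively to sums of named trees. In particular, $t(*)$ is the monomial that lists each non-root node with its parent.

The **addition formula** is
$$t(Y+Z)=\sum t'(Y)\,t''(Z).\tag{A}$$
To prove it, split each sum over $Y+Z$ into a sum over $Y$ and a sum over $Z$, and multiply out. Choosing the first summand for $v\in U$ and the second for $v\in W=B_t\setminus U$ gives $(t|U)(Y)\,(t|W)(Z)$.

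The **shift formula**, for $Z$ disjoint from $V_t$, is
$$(st)(Z)=s(Z+V_t)\,t(Z).\tag{S}$$
For $Z=*$, multiply out the right side. Choosing $x_{v,d(v)}$ for each $v\in B_s$ gives $(t\lhd_d s)(*)$, so
$$(st)(*)=s(*+V_t)\,t(*).$$
Now substitute $\sum_{z\in Z}x_{vz}$ for every variable $x_{v*}$. This replaces $*$ by $Z$ in all three arguments and proves (S).

For example, if $V_s=\{a\}$ and $V_t=\{b\}$, then $(st)(*)=(x_{a*}+x_{ab})\,x_{b*}$. The two monomials are the two rooted trees with three nodes.

### Step 2. Two computations

Every term of $tu$ has non-root nodes $V_u+V_t$. Applying (S) twice to either bracketing therefore gives
$$\big((st)u\big)(*)\;=\;s(*+V_u+V_t)\;t(*+V_u)\;u(*)\;=\;\big(s(tu)\big)(*).\tag{1}$$

Next, let $\alpha,\beta$ be new names. Every term of $\Delta t$ has $V_{t'}+V_{t''}=V_t$, so
$$\begin{aligned}
\sum (st)'(\alpha)\,(st)''(\beta)
&=s(\alpha+\beta+V_t)\;t(\alpha+\beta)&&\text{by (A), (S)}\\
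&=\sum s\big((\alpha+V_{t'})+(\beta+V_{t''})\big)\;t'(\alpha)\,t''(\beta)&&\text{by (A)}\\
&=\sum s'(\alpha+V_{t'})\,t'(\alpha)\;\,s''(\beta+V_{t''})\,t''(\beta)&&\text{by (A)}\\
&=\sum (s't')(\alpha)\,(s''t'')(\beta)&&\text{by (S).}
\end{aligned}\tag{2}$$

### Step 3. Comparing monomials

The monomial $r(*)$ determines the nodes and parents of a tree $r$. Likewise, a monomial $r_1(\alpha)r_2(\beta)$ in (2) determines those of both $r_1$ and $r_2$: a node belongs to $r_1$ or $r_2$ according as its chain of parents ends at $\alpha$ or $\beta$.

Each term of the formal sums contributes one monomial with coefficient $1$. By (1), the terms of $(st)u$ can thus be paired with those of $s(tu)$ so that paired terms have the same nodes and parents. By (2), the same holds, in each tensor factor, for $\Delta(st)$ and $\Delta(s)\Delta(t)$. The axioms say that paired terms also have the same extra structure:

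- Suppose $u\lhd_h(t\lhd_d s)$ is paired with $(u\lhd_f t)\lhd_g s$. Comparing the parents of the nodes in $B_t$ and $B_s$ gives the conditions on $f$ and $g$ in (c). So the two trees are equal.
- Suppose that, in either tensor factor, $(t\lhd_d s)|U$ is paired with $(t|P)\lhd_c(s|Q)$. Intersecting their common node set with $B_t$ and $B_s$ gives the formulas for $P$ and $Q$ in (d). Comparing parents on $Q$ gives $c=d$ there. So the two trees are equal.

Hence $(st)u=s(tu)$ in $H$, and $\Delta(st)=\Delta(s)\Delta(t)$ in $H\otimes H$.

### Step 4. The routine axioms

By (a), $e$ is a unit and $H_0=ke$. Both operations preserve the total number of non-root nodes, so they are graded. In particular $\varepsilon$, the projection to degree zero, is multiplicative. Also $\Delta e=e\otimes e$.

By (b), both iterated coproducts of $t$ equal
$$\sum_{U_1+U_2+U_3=B_t}t|U_1\otimes t|U_2\otimes t|U_3.$$
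The map $\varepsilon$ is a counit because $t|B_t=t$, and $t|U=e$ exactly when $U=\varnothing$. Exchanging $U$ and $W$ shows that $\Delta$ is cocommutative.

Finally, let $\mathbf 1:t\mapsto\varepsilon(t)e$ be the unit of the convolution algebra $\operatorname{End}_k(H)$. The map $j=\mathbf 1-\mathrm{id}$ kills $H_0$, so its $n$th convolution power $j^n$ vanishes in degrees below $n$. The series $\sum_{n\ge0}j^n$ is therefore finite in each degree. It is a two-sided convolution inverse of $\mathbf 1-j=\mathrm{id}$, that is, an antipode. $\qquad\blacksquare$

## 4. The concrete families

The proof uses (c) and (d) only to conclude that paired terms, which have the same nodes and parents, are equal. For every family listed in [GL] this can be seen directly, and (a) and (b) are immediate from the definitions. So the applications do not need Lemmas 2.7 and 2.9 of [GL] either.

**Plain trees.** A tree is determined by its nodes and parents, so there is nothing to check.

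**Ordered, heap-ordered and $n$-generation ordered trees.** The extra structure compares certain pairs of nodes. These are, respectively, siblings, all pairs, and pairs within the first $n$ generations of a common node. Which pairs are compared depends only on the underlying tree, and the root precedes every node with which it is compared.

By definition, restriction preserves comparisons. In $t\lhd_d s$, compared nodes from the same factor keep their order, and nodes of $t$ precede nodes of $s$. Every tree in Step 3 is therefore ordered by the same rule: $u$ before $t$ before $s$, with the original order inside each factor. Hence paired terms are equal.

**Labeled versions.** Both operations leave each label on its node, so paired terms also have the same labels.
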